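# Exact Capacity Formulas for Database Matching and Communication Under Noisy Deletions

Claude

*Autonomous unpublished manuscript*

**Abstract.** When every row of an anonymized database suffers its own deletions and noise, the threshold for de-anonymization is the information rate of a noisy deletion channel. This paper computes that rate in closed form, at every deletion probability $\delta$, for generic noise on a large alphabet. For all but a vanishing fraction of $q\times q$ noise matrices, the matching capacity is within $o(1)$ of
$$(1-\delta)\Big[1+\psi\Big(\frac1{1-\delta}\Big)\Big]-H_b(\delta)$$
nats as $q\to\infty$, where $\psi$ is the digamma function and $H_b$ is the binary entropy. The same expression is the limiting Shannon capacity, optimized over all codes, of a binary-input deletion channel with long generic intersymbol interference. Both statements are cases of a formula for gamma-distributed likelihood ratios, which also covers geometric replication. The proof rests on a conjugate prior for the unknown alignment. It also yields the dispersion in closed form, and explicit bounds for other large-alphabet noise.

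## I. Introduction

Removing names from a database does not protect its users if its rows can be matched to those of a correlated public database [1]. The information-theoretic study of this attack [2], [3] asks how many rows of a given length can be matched. With $e^{nR}$ rows of $n$ entries, the largest feasible $R$ is the *matching capacity*. For memoryless noise it is the mutual information between matching entries [3].

Time-indexed data also suffer sampling errors that drop or repeat entries. Bakirtas and Erkip [4] found the matching capacity when all rows share one repetition pattern and a few matched rows are known. When each row has its own pattern, they gave a lower bound and a multi-letter upper bound, and left the value open. For typical noise on a large alphabet, their lower bound vanishes once 13% of the entries are deleted.

The second case is hard because it contains an old problem on synchronization channels. Dobrushin [5] expressed the capacity of these channels as a limit of mutual informations. For deletions, the subsequent work [6] consists mainly of bounds [7], expansions for small deletion probability [8], and numerical approximations, recently to within a hundredth of a bit [9]. Jeong and Pernice [10] proved that uniform inputs have positive rate on the binary deletion channel, and describe even a conjectural formula for that rate as wide open. Apart from limits in which the deletion positions become recoverable, we know of no earlier closed form that holds at every deletion probability.

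This paper gives such a formula. Put $g(z)=\psi(z+1)-\ln z$ and
$$\mathcal C(a,\delta)=g\Big(\frac a{1-\delta}\Big)-\delta\,g\Big(\frac{a\delta}{1-\delta}\Big).\tag{1}$$

- For large-alphabet noise whose likelihood ratios are gamma distributed with shape $a$, the matching capacity tends to $\mathcal C(a,\delta)$ (Theorem 1). A uniformly random noise matrix has $a=1$. The endpoint $\delta=0$ recovers the capacity of a random memoryless channel, found in [11].
- If the noise depends on a long window of inputs, as in models of nanopore sequencing [12], [13], then (1), capped at the logarithm of the input alphabet size, is also the limiting Shannon capacity (Theorem 2).
- For other likelihood-ratio laws, (1) gives explicit bounds (Theorem 3). The second-order term in the column size is explicit as well (Theorem 4).

These results are limits for large alphabets or long memory. They do not determine the capacity of the binary deletion channel.

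The method comes from directed polymers. Jeong and Pernice [10] viewed deletion likelihoods as polymer partition functions. They proposed the strict-weak polymer of [14], [15] as a solvable analogue for two *independent* strings. Information rates require the *planted* polymer, which Kim and Lamacraft [16] introduced and, in one dimension, studied numerically and heuristically. We solve the planted strict-weak polymer by finding a law that is invariant as seen from the true alignment.

The beta-gamma step in that argument is the one behind the stationary model of [14], and the invariant law resembles the shock measures of exclusion processes [17]. A planted free energy is formally the derivative at $1$ of a moment exponent. Such exponents were computed for two related polymers in [18], [19], and our Gaussian limit (10) agrees with [19]. None of these results is used in the proofs.

### A. Paper Organization

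Section II sets up the model. Section III finds the matching capacity, and Section IV the Shannon capacity. Section V treats other noise laws, finite column size and side information. Section VI concludes.

### B. Notations

- Logarithms are natural, $[n]=\{1,\dots,n\}$, and $\varphi(z)=z\ln z$.
- $\mathrm{Gam}(z)$ is the gamma law with shape $z$ and unit scale. $B_a$ is a $\mathrm{Gam}(a)$ variable divided by $a$.
- $D(\cdot\|\cdot)$ is relative entropy, and $\Phi$ is the standard normal distribution function.

## II. Problem Formulation & Preliminaries

### A. Problem Formulation

**Definition 1 (Noisy Repetition Channel).** Let $W$ be a channel with finite input alphabet $\mathfrak X$. Let $S_1,S_2,\dots$ be i.i.d. nonnegative integers with mean $\bar s\in(0,\infty)$. On input $x^n$, each $x_i$ is written $S_i$ times and each copy passes independently through $W$. The output is the resulting string $Y$, of length $K_n=S_1+\dots+S_n$.

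Fix $\delta\in(0,1)$ and put $p=1-\delta$. *Deletion* means $S_i\sim\mathrm{Bernoulli}(p)$. *Geometric repetition* means $\Pr(S_i=s)=\delta p^s$ for $s\ge0$. We write $h_n=H(K_n)$, which is at most $1+\ln(1+n\bar s)$.

**Definition 2 (Matching Capacity).** The database $\mathbf X$ has $m$ rows of $n$ i.i.d. entries with law $p_X$. Each row passes independently through the channel, and the outputs are shuffled by a uniform permutation $\sigma$ to form $\mathbf Y$. Let $P^*(m,n)$ be the largest expected fraction of indices with $\hat\sigma(i)=\sigma(i)$, over all estimates $\hat\sigma(\mathbf X,\mathbf Y)$. The matching capacity $C$ is the supremum of the rates $R$ for which $P^*(\lceil e^{nR}\rceil,n)\to1$.

This is the independent repetition model of [4] without side information.

**Definition 3 (Regular Noise).** A sequence of channels $W_q$ with $|\mathfrak X_q|\to\infty$ is *$B$-regular* if there are probability measures $Q_q$ and densities $L_q(x,\cdot)=dW_q(\cdot|x)/dQ_q$ such that, for $Y\sim Q_q$:

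1. $\sup_{q,x}\mathbb E\,L_q(x,Y)^3<\infty$;
2. for every $n$ and every choice of distinct $x_{q,1},\dots,x_{q,n}$, the vector $(L_q(x_{q,i},Y))_{i\le n}$ converges in law to $n$ independent copies of $B$.

A sequence of sources is *diffuse* if $\sum_xp_X(x)^2\to0$.

We usually drop the index $q$. Put $G(x,x')=\mathbb E\,L(x,Y)L(x',Y)$. Regularity implies that $\mathbb EB=1$, that $G$ is bounded by a constant $M$, and that $G(x,x')\to1$ uniformly over $x\ne x'$.

There are three main examples.

- **Random noise.** $W_q$ is a $q\times q$ matrix with independent $\mathrm{Dirichlet}(a,\dots,a)$ rows. This sequence is almost surely $B_a$-regular (Appendix B). For $a=1$, $W_q$ is uniform on the set of stochastic matrices.
- **Gamma mechanism.** The output has $q$ independent coordinates. Coordinate $x$ is $\mathrm{Gam}(a+1)$ and the others are $\mathrm{Gam}(a)$. With $Q=\mathrm{Gam}(a)^{\otimes q}$ we have $L(x,y)=y_x/a$, so $B=B_a$.
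- **Gaussian mechanism.** The output is $\sqrt\rho\,e_x$ plus standard Gaussian noise in $\mathbb R^q$. Here $\ln B\sim\mathcal N(-\rho/2,\rho)$.

### B. Preliminaries

We use the following standard facts. If $U\sim\mathrm{Gam}(z)$ and $U'\sim\mathrm{Gam}(z')$ are independent, then
$$U+U'\sim\mathrm{Gam}(z+z')\quad\text{and}\quad\frac U{U+U'}\sim\mathrm{Beta}(z,z')\quad\text{are independent.}\tag{2}$$
Hence the product of independent $\mathrm{Gam}(z+z')$ and $\mathrm{Beta}(z,z')$ variables is $\mathrm{Gam}(z)$. The variable $\ln U$ has mean $\psi(z)$ and variance $\psi'(z)$. Size-biasing $\mathrm{Gam}(z)$ gives $\mathrm{Gam}(z+1)$, so $g(z)=\mathbb E\varphi(B_z)>0$.

Binet's formula gives
$$zg(z)=\frac12-2\int_0^\infty\frac{zw}{e^{2\pi zw}-1}\,\frac{dw}{1+w^2}.$$
Thus $zg(z)$ increases strictly to $1/2$. In particular, $\mathcal C(a,\delta)>0$.

The next two lemmas use standard coding arguments and are proved in Appendix A.

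**Lemma 1 (One-Shot Matching).** *Let $\imath$ be the information density of a pair of matching rows. For every $\tau>0$,*
$$\Pr(\imath>\ln m+\tau)-e^{-\tau}\le P^*\le\Pr(\imath>\ln m-\tau)+e^{(3-\tau)/2}+\frac1m.$$

**Lemma 2 (Block Bounds).** *Let $I_n=I(X^n;Y)$. For every $n$,*
$$\frac{I_n-h_n}n\le C\le\frac{I_n}n.$$
*At any rate above $I_n/n$, the fraction $P^*$ tends to zero.*

## III. Matching Capacity for Independent Repetition

**Theorem 1 (Exact Matching Capacity).** *Let the noise be $B_a$-regular and the sources diffuse. Then*
$$\lim_{q\to\infty}C=\begin{cases}\mathcal C(a,\delta)&\text{under deletion,}\\ \mathcal C(a,\delta)/\delta&\text{under geometric repetition.}\end{cases}$$
*At any fixed rate above this limit, $P^*\to0$ as $n\to\infty$ for all large $q$.*

For $a=1$, the identity $\psi(z+1)=\psi(z)+1/z$ simplifies (1).

**Corollary 1 (Almost Every Noise Matrix).** *Consider deletion and a uniform source on $[q]$. For every $\epsilon>0$, all but a vanishing fraction of the $q\times q$ stochastic matrices have matching capacity within $\epsilon$ of*
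$$\mathcal C(1,\delta)=(1-\delta)\Big[1+\psi\Big(\frac1{1-\delta}\Big)\Big]-H_b(\delta).\tag{3}$$

In this setting, the lower bound of [4, Theorem 3] tends to the positive part of (3) with $\psi(1)$ in place of $\psi(1/(1-\delta))$. The table lists the limits in nats.

| $\delta$ | 0.1 | 0.25 | 0.5 | 0.75 |
|---|---|---|---|---|
| Lower bound of [4] | 0.0554 | 0 | 0 | 0 |
| **Matching capacity (3)** | **0.2078** | **0.0886** | **0.0182** | **0.0017** |
| Capacity under identical repetition [4] | 0.3805 | 0.3171 | 0.2114 | 0.1057 |

The proof has three steps. We reduce the problem to an array of independent likelihood ratios, solve that problem with artificial side information, and then remove the side information.

### A. Reduction to an Independent Array

This subsection applies to any repetition law and any $B$. Let $\pi(j)$ be the index of the input symbol that produced output $j$. For an array $\mathbf b=(b_{ij})$, put
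$$\Lambda_{n,k}(\mathbf b)=\mathbb E\Big[\prod_{j=1}^kb_{\pi(j),j}\ \Big|\ K_n=k\Big].$$
Let $Q^{(n)}$ be the law of a string of $K_n$ independent letters drawn from $Q$. The density of $P_{Y|x^n}$ with respect to $Q^{(n)}$ is $\Lambda_{n,|y|}$ evaluated at $b_{ij}=L(x_i,y_j)$.

Define the *planted law* of an array $\mathbf B$ as follows. Draw the repetition pattern. Then draw independent entries, size-biased from $B$ at the positions $(\pi(j),j)$ and distributed as $B$ elsewhere. Given $K_n=k$, this law has density $\Lambda_{n,k}$ with respect to the i.i.d. law. Put
$$J_n=\mathbb E_{\rm pl}\ln\Lambda_{n,K_n}=\sum_k\Pr(K_n=k)\,\mathbb E_{\rm iid}\,\varphi(\Lambda_{n,k}).$$

**Lemma 3 (Large-Alphabet Limit).** *Let the noise be $B$-regular and let $q\to\infty$.*

*(a) For fixed $n$, $D(P_{Y|x^n}\|Q^{(n)})\to J_n$ uniformly over all $x^n$ with distinct entries.*

*(b) For fixed $n$ and diffuse sources, $I_n\to J_n$.*

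*(c) The limit $c(B)=\lim_nJ_n/n$ exists, and $c(B)\le J_n/n$ for all $n$. For diffuse sources, $C\to c(B)$.*

*Proof.* (a) Fix $k$ and let $Y_1,\dots,Y_k$ be i.i.d. with law $Q$. The array $(L(x_i,Y_j))$ converges in law to an i.i.d. array, and $\Lambda_{n,k}$ is a polynomial in it. For every $x^n$, Jensen's inequality gives $\mathbb E\Lambda_{n,k}^2\le M^k$. Hence $\varphi(\Lambda_{n,k})$ is uniformly integrable, and $0\le\mathbb E\varphi(\Lambda_{n,k})\le k\ln M$. Sum over $k$ by dominated convergence.

(b) We have
$$I_n=\mathbb E\,D(P_{Y|X^n}\|Q^{(n)})-D(P_Y\|Q^{(n)}).$$
The first divergence is always at most $n\bar s\ln M$, and $X^n$ has distinct entries with probability tending to one. So the first term tends to $J_n$.

For the second term, reveal $S^n$ and use $D\le\ln(1+\chi^2)$. With $X,X'$ independent, this gives
$$D(P_Y\|Q^{(n)})\le n\sum_s\Pr(S_1=s)\ln\mathbb E\,G(X,X')^s.\tag{4}$$
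Each logarithm is at most $s\ln M$ and tends to zero.

(c) By (b) and Lemma 2, for all $n$ and $n'$,
$$\frac{J_{n'}-h_{n'}}{n'}\le\liminf_qC\le\limsup_qC\le\frac{J_n}n.$$
The claims follow because $h_n/n\to0$. ∎

### B. A Conjugate Prior for the Alignment

Now take deletion and $B=B_a$. Put
$$\mu=\frac{a\delta}p,\qquad\text{so that}\qquad\mu+a=\frac ap,\qquad\frac\mu{\mu+a}=\delta.$$
Write $\xi_{ij}=aB_{ij}$, extended to all $i\ge1$ and $j\in\mathbb Z$. Under the planted law, given the pattern, the $\xi_{ij}$ are independent. The entry $\xi_{i,K_i}$ is $\mathrm{Gam}(a+1)$ when $S_i=1$, and all other entries are $\mathrm{Gam}(a)$.

Independently of all this, draw a sequence $(V_{0,j})_{j\in\mathbb Z}$ from the following law:

> $(\star)$ The coordinates are independent, $\mathrm{Gam}(\mu+1)$ for $j\le0$ and $\mathrm{Gam}(\mu)$ for $j\ge1$.

Define $Z_{0,0}=1$ and $Z_{0,j}/Z_{0,j-1}=V_{0,j}/\mu$. For $i\ge1$, put
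$$Z_{i,j}=\delta Z_{i-1,j}+p\,\frac{\xi_{ij}}a\,Z_{i-1,j-1},\qquad V_{i,j}=\mu\,\frac{Z_{i,j}}{Z_{i,j-1}}.\tag{5}$$

The sequence $V_0$ has a change point at the initial output position, and $Z_{0,j}$ is the likelihood ratio for that point being $j$ rather than $0$. The recursion (5) is the Bayesian update after one input symbol. The next lemma shows that this form of side information reproduces itself.

**Lemma 4 (Invariance).** *For every $i\ge0$, the sequence $(V_{i,K_i+j})_{j\in\mathbb Z}$ has law $(\star)$. The increments*
$$\Delta_i=\ln Z_{i,K_i}-\ln Z_{i-1,K_{i-1}}$$
*are identically distributed and square integrable, with mean $\mathcal C(a,\delta)$.*

*Proof.* Put $T_{ij}=V_{i-1,j}+\xi_{ij}$ and $\beta_{ij}=V_{i-1,j}/T_{ij}$. Since $p/a=\delta/\mu$, the recursion gives
$$Z_{i,j}=\frac\delta\mu\,T_{ij}Z_{i-1,j-1}=\frac\delta{\beta_{ij}}\,Z_{i-1,j},\qquad V_{i,j}=T_{ij}\,\beta_{i,j-1}.\tag{6}$$

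Assume the first claim at time $i-1$, and condition on $S_i$. The variables $V_{i-1,K_i+j}$ and $\xi_{i,K_i+j}$, for $j\in\mathbb Z$, are then independent gamma variables. Their pairs of shapes are as follows.

| | $j\le-1$ | $j=0$ | $j\ge1$ |
|---|---|---|---|
| $S_i=0$ | $(\mu+1,\,a)$ | $(\mu+1,\,a)$ | $(\mu,\,a)$ |
| $S_i=1$ | $(\mu+1,\,a)$ | $(\mu,\,a+1)$ | $(\mu,\,a)$ |

By (2), all the variables $T_{i,K_i+j}$ and $\beta_{i,K_i+j}$ are conditionally independent. Only the law of $\beta_{i,K_i}$ depends on $S_i$, so they remain independent without the conditioning.

The two conditional laws of $\beta_{i,K_i}$ have densities $\beta/\delta$ and $(1-\beta)/p$ with respect to $\mathrm{Beta}(\mu,a)$. Their mixture with weights $\delta$ and $p$ is therefore $\mathrm{Beta}(\mu,a)$. It follows that the pair $(T_{i,K_i+j},\,\beta_{i,K_i+j-1})$ has law

- $\mathrm{Gam}(\mu+a+1)\otimes\mathrm{Beta}(\mu+1,a)$ for $j\le0$;
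- $\mathrm{Gam}(\mu+a)\otimes\mathrm{Beta}(\mu,a)$ for $j\ge1$.

These pairs are independent. By (6), their products give $(\star)$ at time $i$.

Again by (6), $e^{\Delta_i}$ equals $\delta/\beta_{i,K_i}$ when $S_i=0$ and $\delta T_{i,K_i}/\mu$ when $S_i=1$. The conditional laws are $\beta_{i,K_i}\sim\mathrm{Beta}(\mu+1,a)$ in the first case and $T_{i,K_i}\sim\mathrm{Gam}(\mu+a+1)$ in the second. Hence
$$\begin{aligned}\mathbb E\Delta_i&=\ln\delta+\delta\,[\psi(\mu+a+1)-\psi(\mu+1)]+p\,[\psi(\mu+a+1)-\ln\mu]\\&=g(\mu+a)-\delta g(\mu).\qquad∎\end{aligned}$$

### C. Achievability and Converse

It remains to compare $Z$ with $\Lambda$.

**Lemma 5 (Removing the Side Information).** *Under the planted law, for $0\le k\le n$,*
$$Z_{n,k}\ge\Pr(K_n=k)\,\Lambda_{n,k},\qquad\mathbb E\Big[\frac{Z_{n,k}}{\Lambda_{n,k}}\ \Big|\ K_n=k\Big]=1.$$

*Proof.* Unrolling (5) gives
$$Z_{n,k}=\sum_{r=k-n}^kZ_{0,r}\,\Pr(K_n=k-r)\,\Lambda_{n,k-r}\big((B_{i,r+j})_{i,j}\big).\tag{7}$$
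The term $r=0$ gives the inequality.

Given $K_n=k$, the planted array has density $\Lambda_{n,k}>0$ with respect to the i.i.d. array. So the conditional expectation in the lemma is the mean of $Z_{n,k}$ when the array is i.i.d. Under that law, every $\Lambda$ in (7) has mean one and is independent of $V_0$.

Also $\mathbb EZ_{0,r}=1$ for every $r$. Indeed, $\mathbb E[V/\mu]=1$ for $V\sim\mathrm{Gam}(\mu)$, and $\mathbb E[\mu/V]=1$ for $V\sim\mathrm{Gam}(\mu+1)$. The mean of (7) is therefore $\sum_r\Pr(K_n=k-r)=1$. ∎

*Proof of Theorem 1.* Lemma 4 gives $\mathbb E\ln Z_{n,K_n}=n\,\mathcal C(a,\delta)$. Take logarithms in Lemma 5, using Jensen's inequality for its second part. This gives
$$n\,\mathcal C(a,\delta)\le J_n\le n\,\mathcal C(a,\delta)+h_n.\tag{8}$$
Hence $c(B_a)=\mathcal C(a,\delta)$ under deletion. Appendix C deduces $c(B_a)=\mathcal C(a,\delta)/\delta$ under geometric repetition. Lemma 3(c) now gives the limit of $C$.

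If $R>c(B_a)$, choose $n$ with $J_n/n<R$. Then $I_n/n<R$ for large $q$, and Lemma 2 gives the last assertion. ∎

## IV. Shannon Capacity for Noise with Memory

In database matching the input law is fixed. An encoder can do more, for example by sending long runs to ease synchronization. We show that this freedom gives no gain when the noise depends on a long window of inputs.

**Definition 4 (Repetition Channel with Memory).** Fix an input alphabet $\mathfrak A$ of size $A\ge2$ and a memory $\nu$. The *state* at time $i$ is $u_i=(x_{i-\nu+1},\dots,x_i)$, with fixed initial symbols. The states are sent through the channel of Definition 1, with a noise channel $W_\nu$ on the alphabet $\mathfrak A^\nu$. Let $C_\nu^{\rm Sh}$ be the Shannon capacity per input symbol.

**Theorem 2 (Exact Shannon Capacity).** *If $(W_\nu)$ is $B$-regular, then for every repetition law,*
$$\lim_{\nu\to\infty}C_\nu^{\rm Sh}=\min\{\ln A,\ c(B)\}.$$
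*For $B=B_a$, the constant $c(B)$ is $\mathcal C(a,\delta)$ under deletion and $\mathcal C(a,\delta)/\delta$ under geometric repetition.*

Since $\mathcal C(1,\delta)\le J_1=p\,g(1)<\ln2$, we obtain the following.

**Corollary 2 (Generic Binary-Input Deletion Channels).** *Let the input be binary and let $W_\nu$ be a uniformly random $2^\nu\times2^\nu$ stochastic matrix. Under deletion, $C_\nu^{\rm Sh}$ converges almost surely to (3).*

Write $c=c(B)$. In both parts of the proof, the states are cut into blocks of $n$. Call a block *bad* if two of its states coincide. A block is a string of $n+\nu-1$ input symbols, and a given coincidence determines $\nu$ of them from the others. So there are at most $n^2A^{n-1}$ bad blocks, a bound that does not depend on $\nu$.

### A. Achievability

Fix $\epsilon\in(0,1)$.

**1) Choice of block length.** There is an $n$ with
$$h_n\le\epsilon n,\qquad\mathbb E_{\rm pl}\,(nc-\ln\Lambda_{n,K_n})^+\le\epsilon^2n.\tag{9}$$
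To see this, take $n=\ell_0n_0$ and let $\mathbf K$ be the vector of output lengths of the $\ell_0$ sub-blocks. Then
$$\Lambda_{n,K_n}\ge\Pr(\mathbf K\mid K_n)\prod_b\Lambda^{(b)},$$
where the $\Lambda^{(b)}$ are i.i.d. planted copies of $\Lambda_{n_0,K_{n_0}}$. Since $J_{n_0}\ge n_0c$, the law of large numbers in $L^1$ bounds the expectation in (9) by $\ell_0h_{n_0}+o(\ell_0)$. Take $n_0$ large, and then $\ell_0$ large.

**2) A test.** Let $\nu\to\infty$, with $\ell=\nu^2$ and $N=n\ell$. Let $X$ be uniform on $\mathfrak A^{N+\nu-1}$, and let $Y$ be the output of its $N$ states. Choose a set $\mathcal T$ of at most $e^{2\epsilon N}$ vectors that contains the $\ell$ block output lengths with probability $1-o(1)$.

A vector in $\mathcal T$ with sum $|y|$ cuts $y$ into $y_1,\dots,y_\ell$. Let $\Lambda_b$ be the density of $y_b$ given block $b$ of $x$, with respect to $Q^{(n)}$. *Accept* $(x,y)$ if $|y|\le2\bar sN$ and, for some such vector,
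$$\sum_{b=1}^\ell(nc-\ln\Lambda_b)^+\le\epsilon N.$$

**3) The true pair.** The function $z\mapsto z(nc-\ln z)^+$ is bounded and continuous, and a block is bad with probability at most $n^2A^{-\nu}$. The argument of Lemma 3(a) and (9) show that, for the true cut, each summand has mean at most $\epsilon^2n+o(1)$. By Markov's inequality, $(X,Y)$ is accepted with probability at least $1-\epsilon-o(1)$.

**4) An independent pair.** Let $X'$ be an independent copy of $X$. Let $F$ be the set of blocks of $X'$ that contain no state of $X$. Acceptance of $(X',Y)$ forces $\prod_{b\in F}\Lambda_b\ge e^{|F|nc-\epsilon N}$ for some cut.

Condition on $X$, $X'$ and a repetition pattern with $K_N\le2\bar sN$, and fix a cut. The product is an average of products of independent factors $L(u',Y_j)$. Each factor has mean $G(u',u)=1+o(1)$, because $u'$ differs from the state $u$ that produced $Y_j$. So the product has mean at most $e^{o(N)}$. Markov's inequality and a union bound over $\mathcal T$ give
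$$\Pr(\text{accept}\mid X,X')\le e^{-|F|nc+3\epsilon N+o(N)}.$$

Next suppose that $t$ blocks lie outside $F$. Each has a length-$\nu$ window of $X'$ that ends in it and also occurs in $X$. For $\nu\ge2n$, this window covers the $n$ input positions preceding the block. So these windows together cover at least $nt$ positions.

A minimal subfamily with the same union covers no position more than twice, so it has at most $r=2(N+\nu)/\nu$ windows. Their locations in $X'$ and in $X$ can be chosen in at most $(N^2+1)^r=e^{o(N)}$ ways. Given $X$, each choice fixes at least $nt$ symbols of $X'$. Hence
$$\Pr(|F|=\ell-t)\le e^{o(N)}A^{-nt}.$$
Summing over $t$, the pair $(X',Y)$ is accepted with probability at most
$$\exp\big(-N[\min\{\ln A,c\}-3\epsilon-o(1)]\big).$$

**5) Coding.** Data processing, applied to the acceptance event, gives
$$\liminf_\nu\frac{I(X;Y)}N\ge(1-\epsilon)\big(\min\{\ln A,c\}-3\epsilon\big).$$
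Now fix $\nu$. Build random codewords by concatenating independent uniform words of length $N+\nu-1$, and ignore the outputs of the first $\nu-1$ states of each word. The words and their remaining outputs form i.i.d. copies of $(X,Y)$. The test in the proof of Lemma 2, with two lengths to guess per word, shows that
$$C_\nu^{\rm Sh}\ge\frac{I(X;Y)-h_N-h_{\nu-1}}{N+\nu-1}.$$
Let $\nu\to\infty$ and then $\epsilon\to0$. ∎

### B. Converse

The bound $\ln A$ is trivial. For the other bound, fix $n$ and any input distribution. Reveal the block boundaries to the receiver, and arrange the blocks in groups of $\ell=\lfloor\nu/n\rfloor$. The block outputs are independent given the states. So the total mutual information is at most the sum, over groups, of $I(\mathbf u;\mathbf y)$, where $\mathbf u$ and $\mathbf y$ are the states and outputs of the group.

Within a group, let $T$ record the positions and contents of the first and last bad blocks, or that there is none. Then
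$$H(T)\le\ln\big(1+\ell^2n^4A^{2n}\big).$$
These two blocks are fewer than $\nu$ positions apart, so their input strings overlap. Thus $T$ determines every block between them.

Given $T$, each block is therefore either deterministic or made of distinct states. Lemma 3(a) gives
$$I(\mathbf u;\mathbf y)\le H(T)+\sum_{b=1}^\ell I(\mathbf u_b;y_b\mid T)\le H(T)+\ell\,(J_n+o(1)),$$
uniformly over input distributions as $\nu\to\infty$. Since $H(T)/\ell\to0$, Fano's inequality gives $\limsup_\nu C_\nu^{\rm Sh}\le J_n/n$. Let $n\to\infty$. ∎

## V. Extensions

### A. What If the Likelihood Ratios Are Not Gamma?

Lemma 3 and Theorem 2 hold for every $B$, but Lemma 4 uses the gamma law. Few polymer weights have stationary laws of this kind [20]. Formula (1) nevertheless controls the general case.

**Theorem 3 (Bounds for Regular Noise).** *Let $b_2=\operatorname{Var}B>0$ and $b_3=\mathbb E(B-1)^3$. Put*
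$$a_+=\frac1{b_2}+\frac{\max\{b_3,0\}}{3b_2^2},\qquad a_-=\frac1{\max\{b_2,\,2\mathbb E\varphi(B)\}}-\frac23.$$
*Under deletion, $c(B)\ge\mathcal C(a_+,\delta)>0$. If $a_->0$, then also $c(B)\le\mathcal C(a_-,\delta)$. Under geometric repetition, both bounds are divided by $\delta$.*

*Proof.* See Appendix D.

For the Gaussian mechanism, $b_2=e^\rho-1$ and
$$a_-=\frac1{b_2}-\frac23,\qquad a_+=\frac1{b_2}+\frac{e^\rho+2}3.$$
Take geometric repetition and let $\rho,\delta\to0$ with $\rho/\delta\to\lambda\in(0,\infty)$. This describes symbols that are held for exponential times and observed in white noise, with mean signal-to-noise ratio $\lambda$ per symbol. Then $a_\pm\delta\to1/\lambda$, and the two bounds meet:
$$c(B)\longrightarrow\frac\lambda2-\ln\lambda-\psi\Big(1+\frac1\lambda\Big).\tag{10}$$

### B. What If the Column Size Is Finite?

The finite column size regime is posed as a question in [4]. In the solvable model, its second-order term is explicit. With $\mu=a\delta/p$, put
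$$v=\psi'(\mu+a+1)-\delta\psi'(\mu+1),\qquad\mathcal V=v\,\big(1-2\mu g(\mu)\big)+p\delta\,g(\mu)^2.$$

**Theorem 4 (Dispersion).** *Consider deletion, the gamma mechanism and a uniform source on $q_n$ letters, where $q_n/n^2\to\infty$. Then $\mathcal V>0$. If $\ln m_n=n\,\mathcal C(a,\delta)+b\sqrt n+o(\sqrt n)$, then*
$$P^*(m_n,n)\to\Phi\big(-b/\sqrt{\mathcal V}\big).$$

*Proof.* See Appendix E.

### C. What If Some Deletions Are Revealed?

Suppose that, under deletion, each deleted position is revealed with probability $\alpha<1$, as in [4]. Discarding the revealed entries leaves $n'\sim\mathrm{Binomial}(n,1-\alpha\delta)$ entries. Each is deleted independently with probability $\delta'=(1-\alpha)\delta/(1-\alpha\delta)$.

Lemma 2 holds with the same proof, and its block information becomes $\mathbb EI_{n'}$, computed at $\delta'$. The limit in Theorem 1 therefore becomes $(1-\alpha\delta)\,\mathcal C(a,\delta')$.

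## VI. Conclusion

For generic noise on a large alphabet, the matching capacity under independent deletions is given by (1). With long memory, the same formula gives the Shannon capacity. Both results come from side information about the alignment whose law is preserved by the channel.

Two problems remain. One is to evaluate $c(B)$ for likelihood ratios that are not gamma distributed. The other is the case of a fixed small alphabet, where recurring symbols make the likelihood array dependent.

## Appendix A: Proofs of Lemmas 1 and 2

*Lemma 1.* For the lower bound, match a row of $\mathbf X$ to the unique row of $\mathbf Y$ with which its information density exceeds $\ln m+\tau$. Each non-matching row passes this test with probability at most $e^{-\tau}/m$.

For the upper bound, let $E$ be the set of correctly matched rows whose information density is at most $\ln m-\tau$. Fix a set $F$ of $t$ rows. Change measure so that the partners of these rows are independent of $\mathbf X$. On the event $F\subseteq E$, the density of the original law with respect to the new one is at most $(me^{-\tau})^t$.

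Under the new law, given both databases and $\sigma$ outside $F$, the restriction of $\sigma$ to $F$ is uniform over $t!$ possibilities. Hence
$$\Pr(|E|\ge t)\le\binom mt\frac{(me^{-\tau})^t}{t!}\le\Big(\frac{e^{2-\tau}m^2}{t^2}\Big)^t.$$
This is at most $e^{-t}$ for $t\ge me^{(3-\tau)/2}$. Summing over $t$ gives $\mathbb E|E|\le me^{(3-\tau)/2}+1$. ∎

*Lemma 2.* Let the rows have length $N\to\infty$. For the converse, add columns to reach $\ell=\lceil N/n\rceil$ full blocks, and reveal all block boundaries in $\mathbf Y$. This can only help. The information density is now a sum of $\ell$ i.i.d. terms of mean $I_n$. Apply Lemma 1 with $\tau=\sqrt N$.

For achievability, take $\ell=\lfloor N/n\rfloor$. Choose a set of at most $e^{\ell(h_n+\epsilon)}$ vectors that contains the block output lengths with probability $1-o(1)$. Accept $(x,y)$ if one of these vectors cuts a prefix of $y$ into $y_1,\dots,y_\ell$ with
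$$\sum_b\imath(x_b,y_b)\ge\ell(I_n-\epsilon).$$

A matching pair is accepted with probability $1-o(1)$. For every $y_b$ we have $\mathbb Ee^{\imath(X_b,y_b)}\le1$. So an independent pair is accepted with probability at most $e^{-\ell(I_n-h_n-2\epsilon)}$. A union bound over the other rows finishes the proof. ∎

## Appendix B: Regularity of Random Noise

Write $W(y|x)=\zeta_{xy}/\sum_{y'}\zeta_{xy'}$ with i.i.d. $\mathrm{Gam}(a)$ variables $\zeta_{xy}$, and let $Q$ be uniform. Then $L(x,y)$ is $\zeta_{xy}$ divided by the average of row $x$.

Let $f$ have polynomial growth, and let $x_1,\dots,x_n$ be distinct. The quantity $q^{-1}\sum_yf(\zeta_{x_1y},\dots,\zeta_{x_ny})$ is an average of $q$ i.i.d. terms with finite moments of all orders. For every $t$, it deviates from its mean by a fixed amount with probability $O(q^{-t})$. A union bound over the at most $q^n$ tuples and the Borel–Cantelli lemma give almost sure convergence, uniformly in the tuple.

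Apply this to $f(\zeta)=\zeta$, to $f(\zeta)=\zeta^3$, and, for each $n$, to a countable convergence-determining family of bounded continuous functions. Both conditions of Definition 3 follow, with $B=B_a$. ∎

## Appendix C: Geometric Repetition

Under geometric repetition, given output length $k$, the map $\pi$ is uniform among nondecreasing maps $[k]\to[n]$. Replacing $\pi(j)$ by $\pi(j)+j-1$ makes it uniform among increasing maps $[k]\to[n+k-1]$. The corresponding shift of the array preserves the i.i.d. law. So $\Lambda^{\rm geo}_{n,k}$ has the same law as the deletion quantity $\Lambda_{n+k-1,k}$.

In the planted deletion model, let $t+1$ be the time of the $n$th deletion. Then $K_t=t-n+1$ is a sum of $n$ independent geometric variables. Given $t=n+k-1$, the pattern $S^t$ is uniform among strings with $k$ ones, exactly as it is given $K_{n+k-1}=k$. Hence $J_n^{\rm geo}=\mathbb E\ln\Lambda_{t,K_t}$, and Lemma 5 applies conditionally on $t$. Since $\Pr(K_{n+k-1}=k)\ge\Pr(t=n+k-1)$, we get
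$$\mathbb E\ln Z_{t,K_t}\le J_n^{\rm geo}\le\mathbb E\ln Z_{t,K_t}+H(t),\qquad H(t)=O(\ln n).$$

Put $t_0=\lfloor n/\delta\rfloor$, so that $\mathbb E(t-t_0)^4=O(n^2)$. By Lemma 4 and the Cauchy–Schwarz inequality,
$$\mathbb E\Big|\sum_{i\le t}\Delta_i-\sum_{i\le t_0}\Delta_i\Big|\le2\|\Delta_1\|_2\sum_{r\ge0}\Pr(|t-t_0|\ge r)^{1/2}=O(\sqrt n).$$
Therefore $J_n^{\rm geo}=n\,\mathcal C(a,\delta)/\delta+O(\sqrt n)$. ∎

## Appendix D: Proof of Theorem 3

Put $f_B(t)=\mathbb E\varphi(1+t(B-1))$ for $t\in[0,1]$. For $w,w'\ge0$ with $w+w'>0$,
$$\mathbb E\varphi(w+w'B)=\varphi(w+w')+(w+w')\,f_B\Big(\frac{w'}{w+w'}\Big).$$
The polynomial $\Lambda_{n,k}$ is affine in each entry, with nonnegative coefficients. Replacing the entries one at a time therefore shows that $f_B\le f_{B'}$ implies $c(B)\le c(B')$.

By Taylor's formula,
$$\frac{f_B(t)}{t^2}=\int_0^1(1-w)\,\mathbb E\frac{(B-1)^2}{1+wt(B-1)}\,dw.$$
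This is convex in $t$, so it is at most the larger of its endpoint values $b_2/2$ and $\mathbb E\varphi(B)$.

For a lower bound, apply Jensen's inequality to $z\mapsto1/(1+z)$ under the probability weight $2(1-w)(B-1)^2/b_2$. This gives $f_B(t)/t^2\ge b_2/(2+2tb_3/(3b_2))$. Together,
$$\frac{t^2}{2a_+}\le f_B(t)\le\frac{t^2}{2(a_-+2/3)}.$$

For $B_a$ we have $b_2=1/a$, $b_3=2/a^2$ and $\mathbb E\varphi(B_a)=g(a)<1/(2a)$. The same bounds then read
$$\frac{t^2}{2(a+2/3)}\le f_{B_a}(t)\le\frac{t^2}{2a}.$$
Hence $f_{B_{a_+}}\le f_B$, and $f_B\le f_{B_{a_-}}$ when $a_->0$. The values of $c(B_a)$ from Section III finish the proof. ∎

## Appendix E: Proof of Theorem 4

Write $K=K_n$, $\Lambda=\Lambda_{n,K}$ and $\mathcal C=\mathcal C(a,\delta)$. A row has distinct entries with probability $1-o(1)$, and then its likelihood array has exactly the planted law. By (4), $D(P_Y\|Q^{(n)})\le n/(aq_n)\to0$. So the information density is $\ln\Lambda+O_P(1)$. By Lemma 1 with $\tau=n^{1/4}$, it suffices to prove that
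$$\frac{\ln\Lambda-n\mathcal C}{\sqrt n}\Rightarrow\mathcal N(0,\mathcal V)$$
under the planted law. Put
$$\kappa_n=\frac{K-np}{\sqrt n},\qquad F_n=\frac{\ln\Lambda-n\mathcal C}{\sqrt n}-g(\mu)\,\kappa_n.$$

**1) The limit of $F_n$.** Lemma 5 and Markov's inequality give $\ln\Lambda=\ln Z_{n,K}+O_P(\ln n)$. Also
$$\ln Z_{n,K}=\ln Z_{n,0}+\sum_{r=0}^{K-1}\eta_r,\qquad\eta_r=\ln\frac{V_{n,K-r}}\mu.$$
By Lemma 4, the $\eta_r$ with $r\ge0$ are i.i.d., with mean $g(\mu)$ and variance $\psi'(\mu+1)$. Since $K=np+O_P(\sqrt n)$, Kolmogorov's maximal inequality lets us replace $K$ by $\lfloor np\rfloor$ in the centered sum. Thus
$$n^{-1/2}\sum_{r<K}\big(\eta_r-g(\mu)\big)\Rightarrow\mathcal N\big(0,\,p\,\psi'(\mu+1)\big).$$

Next, (6) gives $\ln Z_{n,0}=\sum_{i\le n}\ln(\delta/\beta_{i,0})$. This depends only on the $V_{0,j}$ and $\xi_{ij}$ with $j\le0$, so it is independent of $(K,\Lambda)$. On that half-line every $\xi_{ij}$ is $\mathrm{Gam}(a)$, and $V_{i,j}=T_{ij}\beta_{i,j-1}$ does not involve $\beta_{i,0}$.

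Induction with (2) shows that $\beta_{1,0},\dots,\beta_{i,0}$ are i.i.d. $\mathrm{Beta}(\mu+1,a)$, and independent of the i.i.d. $\mathrm{Gam}(\mu+1)$ sequence $(V_{i,j})_{j\le0}$. So $\ln Z_{n,0}$ is an i.i.d. sum. Its mean is $n[g(\mu+a)-g(\mu)]$ and its variance is $n[\psi'(\mu+1)-\psi'(\mu+a+1)]$.

Combining these identities,
$$F_n-\frac{\ln Z_{n,0}-\mathbb E\ln Z_{n,0}}{\sqrt n}=n^{-1/2}\sum_{r<K}\big(\eta_r-g(\mu)\big)+o_P(1).$$
The two terms on the left are independent. Dividing characteristic functions gives $F_n\Rightarrow\mathcal N(0,v)$, and in particular $v\ge0$. The argument also applies when $p$ is replaced by a sequence $p_n\to p$, with $F_n$ centered at $p_n$.

**2) The joint limit with $\kappa_n$.** Fix $t\in\mathbb R$ and let $p_n=p+tp\delta/\sqrt n$. The law of $\Lambda$ given $K$ does not depend on $p$. So the likelihood ratio of $(K,\Lambda)$ between $p_n$ and $p$ is the binomial one,
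$$\exp\big(t\kappa_n-t^2p\delta/2+o_P(1)\big),$$
which is uniformly integrable.

Differentiating (1) gives $d\mathcal C/dp=g(\mu)-av/p^2$. Hence the statistic $F_n$ centered at $p$ equals the one centered at $p_n$, plus $-t\mu v+o_P(1)$. By Step 1, it converges under $p_n$ to $\mathcal N(-t\mu v,v)$.

Every subsequential limit $(F,\kappa)$ of $(F_n,\kappa_n)$ under $p$ therefore satisfies
$$\mathbb Ee^{\mathrm i\theta F+t\kappa}=\exp\big(t^2p\delta/2-\mathrm i\theta t\mu v-\theta^2v/2\big)$$
for all real $\theta$ and $t$. Both sides are entire in $t$. So $(F,\kappa)$ is centered Gaussian, with variances $v$ and $p\delta$ and covariance $-\mu v$.

The variance of $F+g(\mu)\kappa$ is then $\mathcal V$. It is positive because $v\ge0$ and $0<2\mu g(\mu)<1$. ∎
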